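\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\begin{center}
{\Large \textbf{Rigidity of the Cylinder Configuration $O_6$:\\ \vskip .2cm A Proof by Signs}}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof, without derivatives, of the theorem of Ogievetsky and Shlosman that the octahedral configuration $O_6$ of six cylinders touching the unit sphere is a sharp local maximum of the distance function. The proof works as long as each cylinder is turned by less than $45^\circ$.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns configurations of six non-overlapping infinite circular cylinders of radius one which touch the unit sphere. Such a configuration can be \textit{unlocked} if the cylinders can be moved along the sphere so that all the contacts between them open. It is \textit{rigid} if it can only be rotated as a whole.

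\vskip .1cm
The subject goes back to W. Kuperberg's question \cite{K} whether there is room for seven cylinders, recently answered in the negative \cite{MR,G}. For six cylinders the simplest example is the ring $C_6$, in which all of them are parallel. Ogievetsky and Shlosman unlocked $C_6$ in \cite{OS}. Their deformation leads to a configuration $C_{\mathfrak m}$ of cylinders of radius $\frac18(3+\sqrt{33})$, which is a local maximum \cite{OS-C6}.

\vskip .1cm
Our subject is Kuperberg's configuration $O_6$. It consists of three parallel pairs, with the points of tangency $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$ and with the directions of the axes $Oz$, $Ox$, $Oy$, respectively. The main theorem of \cite{OS-O6} says that every small perturbation of $O_6$, other than a global rotation, makes two cylinders from different pairs overlap. In particular, $O_6$ is rigid.

\vskip .1cm
The only earlier proof known to us is that of \cite{OS-O6}; see also the survey \cite{OS-M}. There twelve distances are expanded to the second order in fifteen variables, and a system of three quadratic inequalities is shown to have only the zero solution. A separate analytic theorem on minima of smooth functions then turns this infinitesimal information into a local statement. The scheme resembles the second-order rigidity test for tensegrities \cite{CW}.

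\vskip .1cm
The proof below needs neither the expansions nor the analytic theorem, and it gives an explicit neighborhood. First we replace each condition on a distance by a weaker one: a certain scalar product is non-negative. Next we rescale the vectors in these products so that they lie on the surface of a cube. The four products which link the $j$-th pair of cylinders to the next pair then add up to a single monomial $a_jb_{j+1}$, and $b_j$ has the sign of $-a_j$. Since three numbers cannot have pairwise opposite signs, one of the three sums vanishes. This forces the other two to vanish, and the cylinders are back in the position $O_6$.

\vskip .1cm
Several ingredients have appeared before. The grouping of twelve distances into three quadruples is taken from \cite{OS-O6}, where the quadratic system is also solved by a conflict of three signs. The inequality in Lemma \ref{two} is the unit radius case of a relaxation used by Glazyrin \cite[Appendix]{G}. Mati\'c, Radoi\v{c}i\'c and Spomer \cite[Section 3]{MRS} settled the problem of four cylinders by means of a different inequality between the orthonormal frames of two tangent lines. Our contribution is the exact argument of Subsections \ref{sums} and \ref{mainproof}.

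\vskip .1cm
Section \ref{prelim} fixes the notation and states the theorem. Section \ref{max} contains its complete proof. In Section \ref{decay}, which the theorem does not depend on, we recover by the same method the rates of decay found in \cite{OS-O6}.

\section{Preliminaries}\label{prelim}
\subsection{Configuration manifold}
We keep the notation of \cite{OS-O6}. A cylinder touching the unit sphere $\mathbb S^2$ is encoded by the line $u$ on its surface which is tangent to $\mathbb S^2$. Let $M$ be the manifold of tangent lines, and let $d_{uv}$ be the distance between $u,v\in M$. The distance function on $M^6$ is
\[ D(\mathbf m)=\min_{i<k}d_{u_iu_k}\ ,\qquad \mathbf m=(u_1,\dots,u_6)\ .\]
The unit cylinder encoded by $u$ has the axis $2u$. Hence six unit cylinders do not overlap if and only if $D(\mathbf m)\geq1$.

\vskip .1cm
If the lines $u,v$ are not parallel, $x\in u$, $x'\in v$, and $\nu$ is a unit vector orthogonal to both lines, then
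\begin{equation}\label{dist} d_{uv}=|\nu\cdot x'-\nu\cdot x|\ .\end{equation}

\subsection{Configuration $O_6$}
Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. From now on the indices $j,k$ are taken modulo 3, so that $e_j\times e_{j+1}=e_{j-1}$, and $\epsilon,\delta$ denote signs. The configuration $O_6$ consists of the lines
\[ \ell_j^\epsilon=\epsilon e_j+\mathbb R\,e_{j-1}\ .\]
We perturb it by applying to each line its own rotation $g_j^\epsilon\in SO(3)$:
\[ \mathbf m=(u_j^\epsilon)\ ,\qquad u_j^\epsilon=g_j^\epsilon\,\ell_j^\epsilon\ .\]
For a fixed tangent line $\ell$ the map $g\mapsto g\ell$ is a double covering $SO(3)\to M$. Therefore the rotations through angles less than $\pi/4$ produce a full neighborhood of $O_6$ in $M^6$. Following \cite{OS-O6}, we keep only the twelve distances between lines from different pairs:
\[ \widetilde D(\mathbf m)=\min_{j,\epsilon,\delta}\ d_{u_j^\epsilon u_{j+1}^\delta}\ .\]
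Clearly $D\leq\widetilde D$ and $D(O_6)=\widetilde D(O_6)=1$.

\begin{theorem}\label{main}
Let the six rotations $g_j^\epsilon$ have angles less than $\pi/4$. Then
\[ \widetilde D(\mathbf m)<1=\widetilde D(O_6)\ ,\]
unless all six coincide. In particular, $\widetilde D$ has a sharp local maximum at $O_6$ on $M^6\,\operatorname{mod}SO(3)$.
\end{theorem}

The last assertion is Theorem 1 of \cite{OS-O6}. We also record the two consequences drawn there.

\begin{corollary}
The function $D$ has a sharp local maximum at $O_6$, modulo rotations. The space $\mathcal Z=\{D\geq1\}$ of configurations of six unit cylinders is disconnected.
\end{corollary}

\begin{proof}
The first claim follows from $D\leq\widetilde D$. It shows that the compact orbit $SO(3)\,O_6$ is open in $\mathcal Z$. This orbit does not contain $C_6\in\mathcal Z$.
\end{proof}

\section{Maximality of $O_6$}\label{max}
A rotation through an angle less than $\pi/4$ turns each vector by less than $\pi/4$. So for any two $g,g'$ of our six rotations, and any $k$,
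\begin{equation}\label{acute} ge_k\cdot e_k>1/\sqrt2\ ,\qquad ge_k\cdot g'e_k>0\ .\end{equation}
To the line $u_j^\epsilon$ we attach three mutually orthogonal vectors; here $g=g_j^\epsilon$:
\[ x_j^\epsilon=\epsilon\, ge_j\ ,\qquad
\xi_j^\epsilon=\frac{\epsilon\, ge_{j-1}}{ge_{j-1}\cdot e_{j-1}}\ ,\qquad
n_j^\epsilon=\frac{\epsilon\, ge_{j+1}}{ge_{j+1}\cdot e_{j+1}}\ .\]
The first is the point of tangency and the second is a direction of the line. By (\ref{acute}), the last two lie in open faces of the cube $[-1,1]^3$:
\begin{equation}\label{cube}
\begin{array}{c}
\xi_j^\epsilon\cdot e_{j-1}=n_j^\epsilon\cdot e_{j+1}=\epsilon\ ,\\[.4em]
\text{the other coordinates of $\xi_j^\epsilon$ and $n_j^\epsilon$ lie in $(-1,1)$}\ .
\end{array}\end{equation}

\subsection{Two lines}
\begin{lemma}\label{two}
If the distance $d$ between $u_j^\epsilon$ and $u_{j+1}^\delta$ is at least $1$, then
\begin{equation}\label{pos} n_j^\epsilon\cdot\xi_{j+1}^\delta\geq0\ .\end{equation}
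If, moreover, this product is zero, then $g_j^\epsilon e_{j+1}=g_{j+1}^\delta e_{j+1}$.
\end{lemma}

\begin{proof}
We drop the indices and mark the second line by primes. The vector $w=\delta\, ge_{j-1}\times g'e_j$ is orthogonal to both lines. Permuting the factors of the triple products, we get
\[ w\cdot x'=ge_{j-1}\cdot g'e_{j-1}>0\ ,\qquad w\cdot x=-\epsilon\delta\; ge_{j+1}\cdot g'e_j\ .\]
Hence $w\neq0$, and the unit vector $\nu=w/\|w\|$ satisfies
\begin{equation}\label{nu}
0<\nu\cdot x'\leq1\ ,\qquad \nu\cdot x=-\kappa\; n\cdot\xi'\ ,\quad\text{where }\ \kappa=\frac1{\|w\|\,\|n\|\,\|\xi'\|}\ .\end{equation}
If $n\cdot\xi'<0$, then both terms in (\ref{dist}) lie in $(0,1]$, so $d<1$. If $n\cdot\xi'=0$, then $1\leq d=\nu\cdot x'$, so $x'=\nu$. Thus $x'$ is orthogonal to $x$ and $\xi$, that is, $g'e_{j+1}=\pm ge_{j+1}$. The sign is plus by (\ref{acute}).
\end{proof}

\subsection{Three sums}\label{sums}
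When we add the corresponding vectors of the two lines of a pair, one coordinate cancels by (\ref{cube}). So we can write
\[ N_j:=n_j^++n_j^-=a_je_{j-1}+a_j'e_j\ ,\qquad X_j:=\xi_j^++\xi_j^-=b_je_{j+1}+b_j'e_j\ .\]
The only basis vector which enters both $N_j$ and $X_{j+1}$ is $e_{j-1}$. Therefore
\begin{equation}\label{sum}
\sum_{\epsilon,\delta}\ n_j^\epsilon\cdot\xi_{j+1}^\delta=N_j\cdot X_{j+1}=a_jb_{j+1}\ .\end{equation}
Further, since $n_j^\epsilon\cdot\xi_j^\epsilon=0$, both $N_j\cdot\xi_j^-$ and $n_j^+\cdot X_j$ are equal to $n_j^+\cdot\xi_j^-$. In coordinates this reads
\begin{equation}\label{twist}
-a_j+a_j'\,(\xi_j^-\cdot e_j)=b_j+b_j'\,(n_j^+\cdot e_j)\ .\end{equation}

\begin{lemma}\label{signs}
If all twelve inequalities {\rm(\ref{pos})} hold, then $\operatorname{sgn}b_j=-\operatorname{sgn}a_j$ for every $j$, where $\operatorname{sgn}0=0$.
\end{lemma}

\begin{proof}
By (\ref{pos}) and (\ref{cube}),
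\[ 0\leq N_j\cdot\xi_{j+1}^\pm\leq|a_j|\pm a_j'\ ,\qquad 0\leq n_{j-1}^\pm\cdot X_j\leq|b_j|\pm b_j'\ .\]
Hence $|a_j'|\leq|a_j|$ and $|b_j'|\leq|b_j|$. The two scalar products in (\ref{twist}) lie in $(-1,1)$. So the left side of (\ref{twist}) has the sign of $-a_j$, and the right side has the sign of $b_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
Suppose that $\widetilde D(\mathbf m)\geq1$, so that both lemmas apply. Two of the three numbers $a_1,a_2,a_3$ have a non-negative product, that is, $a_ja_{j+1}\geq0$ for some $j$.

\vskip .1cm
For any such $j$ we have $a_jb_{j+1}\leq0$ by Lemma \ref{signs}. Hence the four non-negative terms of the sum (\ref{sum}) vanish, and Lemma \ref{two} gives
\begin{equation}\label{equal}
g_j^+e_{j+1}=g_j^-e_{j+1}=g_{j+1}^+e_{j+1}=g_{j+1}^-e_{j+1}\ .\end{equation}
The first of these equalities means that $N_j=0$. So $a_j=0$ and $a_{j-1}a_j\geq0$. The same reasoning now applies to $j-1$, and then to $j-2$. Thus (\ref{equal}) holds for all $j$.

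\vskip .1cm
Put $f_k=g_k^+e_k$. By (\ref{equal}), the rotation $g_j^\epsilon$ sends $e_j,e_{j+1}$ to $f_j,f_{j+1}$. Hence $f_1,f_2,f_3$ are orthonormal and $g_j^\epsilon e_{j-1}=\pm f_{j-1}$, the sign being plus by (\ref{acute}). So all six rotations send $e_1,e_2,e_3$ to $f_1,f_2,f_3$, and they coincide.\ \rule{0.5em}{0.5em}

\vskip .3cm
\noindent{\bf Remark.} The bound $45^\circ$ cannot be raised above $\arccos(1/\sqrt3)\approx54.7^\circ$. Indeed, let $g_j^+=g_j^-$ be the shortest rotation taking $e_{j-1}$ to $(1,1,1)/\sqrt3$. The six lines become parallel. Their union is invariant under the cyclic permutation of coordinates and under the central reflection, so they form the ring $C_6$, for which $\widetilde D\geq1$.

\section{Rate of decay}\label{decay}
We remove the global rotation by setting $g_1^+=\mathrm{id}$. Let $\omega_j^\epsilon\in\mathbb R^3$ be the rotation vector of $g_j^\epsilon$, so that $g_j^\epsilon$ is the exponential of the map $v\mapsto\omega_j^\epsilon\times v$. The collection $l=(\omega_j^\epsilon)\in\mathbb R^{15}$, with $\omega_1^+=0$, is a local coordinate on $M^6\,\operatorname{mod}SO(3)$. We write $\mathbf m=O_6+l$ and $\rho=\|l\|$. The following estimates accompany the main theorem in \cite{OS-O6}.

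\begin{proposition}
There are a six-dimensional subspace $E\subset\mathbb R^{15}$ and constants $c,C>0$ such that
\begin{itemize}
\item[\rm(i)] for $l\notin E$ we have $\widetilde D(O_6+tl)=1-c'(l)\,t+O(t^2)$ as $t\to+0$, with $c'(l)>0$;
\item[\rm(ii)] $\widetilde D(O_6+l)\geq1-C\|l\|^2$ for all small $l\in E$;
\item[\rm(iii)] $\widetilde D(O_6+l)\leq1-c\|l\|^2$ for all small $l\in\mathbb R^{15}$.
\end{itemize}
\end{proposition}

\begin{proof}
All the vectors of Section \ref{max} depend smoothly on $l$. In the notation of Lemma \ref{two}, at $l=0$ we have $\nu=x'$, $\kappa=1$ and $n\cdot\xi'=0$. So for small $l$ the formulas (\ref{dist}) and (\ref{nu}) give
\begin{equation}\label{exact} d=1+\kappa\; n\cdot\xi'-\tfrac12\|\nu-x'\|^2\ .\end{equation}
In particular,
\[ d=1+\epsilon\delta\;ge_{j+1}\cdot g'e_j+O(\rho^2)=1+\epsilon\delta\,(\omega_{j+1}^\delta-\omega_j^\epsilon)\cdot e_{j-1}+O(\rho^2)\ .\]
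Let $E$ be the common kernel of these twelve linear parts. It is described by the condition that, for each $j$, the four vectors $\omega_j^\pm,\omega_{j+1}^\pm$ have the same coordinate along $e_{j-1}$. These are nine independent equations, so $\dim E=6$, and (ii) holds. The twelve linear parts add up to zero, so outside $E$ one of them is negative. This proves (i).

\vskip .1cm
For (iii) we repeat Subsection \ref{mainproof} with error terms. If (iii) fails for every $c>0$, then $\widetilde D\geq1-o(\rho^2)$ along a sequence of non-zero $l\to0$. By (\ref{exact}), for each of the twelve pairs of lines,
\begin{equation}\label{almost} \kappa\; n\cdot\xi'\geq\tfrac12\|\nu-x'\|^2-o(\rho^2)\ .\end{equation}
The numbers $a_j,a_j',b_j,b_j'$ and the two scalar products in (\ref{twist}) are $O(\rho)$. Hence $b_j=-a_j+O(\rho^2)$, and the sum (\ref{sum}) equals $-a_ja_{j+1}+O(\rho^3)$. Passing to a subsequence, we may assume that $a_ja_{j+1}\geq0$ for a fixed $j$.

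\vskip .1cm
For this $j$ the sum (\ref{sum}) is at most $o(\rho^2)$. By (\ref{almost}), each of its four terms is then $o(\rho^2)$, and $\nu-x'=o(\rho)$ for the four corresponding pairs. So $x'\cdot x$ and $x'\cdot\xi$ are $o(\rho)$, see (\ref{nu}), and the equalities (\ref{equal}) hold up to $o(\rho)$. In particular, $a_j=o(\rho)$ and $a_{j-1}a_j=o(\rho^2)$. The same reasoning therefore applies to $j-1$, and then to $j-2$.

\vskip .1cm
We obtain $g_j^\epsilon e_k=f_k+o(\rho)$ for all $j,\epsilon$ and $k=j,j+1$. The unit vectors $f_k$ are thus pairwise orthogonal up to $o(\rho)$, so by (\ref{acute}) the same relation holds for $k=j-1$. Hence all six rotations differ from $g_1^+=\mathrm{id}$ by $o(\rho)$, which contradicts $\|l\|=\rho$.
\end{proof}

\end{document}
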